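\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\X}{\mathcal X}

\begin{document}

\title[Highest weights and projective versions]{Highest weights for quantum groups with connected projective version}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Banica and Vergnioux classified the irreducible representations of $O_n^*$ by highest weights in a non abelian group, and showed that its growth exponent is $n^2-1$. We extend this classification to every compact quantum group generated by representations whose projective versions are connected compact groups, or their $q$-deformations. The weight group lies in a crossed product of a right-angled Artin group, and the characters are products of Weyl characters. In the undeformed case connectedness is also necessary, and the weight group determines amenability, polynomial growth and the growth exponent.
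\end{abstract}

\maketitle

\section*{Introduction}

The half-liberated orthogonal group $O_n^*$ of Banica and Speicher \cite{bsp} has projective version $PU_n$. Banica and Vergnioux proved in \cite{bv2} that its fusion ring embeds into the ring of a non abelian discrete group, that its irreducible representations correspond to the dominant elements of this group, and that its dual has polynomial growth with exponent $n^2-1$. Related results are now available in several situations:
\begin{enumerate}
\item Bichon and Dubois-Violette \cite{bdv} described all the quantum subgroups of $O_n^*$, and their representations, by using crossed products of compact groups by $\Z_2$.
\item Bichon and Riche \cite{bri} gave axioms under which the Borel--Weil construction works for a Hopf algebra. They verified them for the free unitary quantum groups, whose fusion rules go back to \cite{ba1}. The weight group is then free.
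\item Mang and Weber \cite{mwe} classified the easy quantum groups between $U_n$ and $U_n^+$, and Mang \cite{man} realized them by means of graph products of copies of $U_n$ or $U_n^+$.
\item Banica and Patri \cite{bpa} proposed general conjectures relating characters, amenability and growth to the diagonal groups.
\end{enumerate}

In the first three items one starts from explicit relations. In this paper we show that a knowledge of the projective version is enough. Let $(G,u)$ be any compact matrix quantum group such that $PG$ is a connected Lie group. This is a condition on the alternating words $u\otimes\bar u\otimes u\otimes\ldots$ only, and it says nothing a priori about $u\otimes u$. We prove that the irreducible representations of $G$ are classified by the dominant elements of a discrete group $\Gamma$, with a Weyl character formula which gives all the fusion rules. We do not assume that $G$ is easy or orthogonal, that it contains a given subgroup, or that it has small growth.

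The main result, Theorem~1.4, allows any family of generators, as well as $q$-deformed projective versions. It covers at once the connected compact groups, the discrete group duals, $O_n^*$, $O_n^+$, $U_n^+$ and the quantum groups in (3). When the projective versions are groups, we deduce that $G$ is coamenable iff $\Gamma$ is amenable, and has polynomial growth iff $\Gamma$ is virtually nilpotent. The exponent is then that of $\Gamma$ plus the number of roots. For instance the growth exponents of the quantum groups with $u$ irreducible and $PG=PU_n$ are exactly the numbers
$$m(n^2-1),\qquad m(n^2-1)+1\qquad (m\geq1),$$
and those which do not have polynomial growth have exponential growth.

The proof rests on a rigidity phenomenon. Inside any unitary tensor category, two copies of the representation category of an adjoint simple group are equal, commute, or are free. This is in the spirit of the work of Grossman and Jones \cite{gjo} on pairs of intermediate subfactors, and we use the language of Q-systems coming from that subject.

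The paper is organized as follows. Section~1 contains the main statement. In Sections~2--4 we factor each irreducible representation into pieces coming from simple Lie groups. In Sections~5 and~6 we construct the weight group and prove the theorem. Section~7 deals with amenability and growth.

\section{Weight groups}

Let $S$ be a simply connected compact Lie group, possibly trivial, and put $H=S/Z(S)$. We write $P$, $Q$, $P_{++}$ for the weight lattice, the root lattice and the dominant weights, and $\ch\lambda\in\Z[P]$ for the character of the irreducible representation $V_\lambda$. The Drinfeld--Jimbo deformations $S_q$, $H_q$ depend on one parameter in $(0,1]$ for each simple factor, and have the same fusion rules as $S$, $H$. We refer to \cite{ntu} for these and for unitary tensor categories. The fusion ring of a compact quantum group $G$ is denoted $R(G)$.

\begin{definition}
An irreducible representation $u$ of a compact quantum group is of Lie type if the full tensor subcategory generated by $u\otimes\bar u$ is unitarily monoidally equivalent to some $\Rep H_q$.
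\end{definition}

This holds whenever the projective version of $u$, given by the coefficients of $u\otimes\bar u$, is a connected compact group. Indeed, this group acts faithfully and ergodically on the matrix algebra $u\otimes\bar u$. It is thus the quotient of a connected irreducible subgroup of $U_n$ by its center, hence an adjoint group. If $(G,u)$ is a matrix quantum group and $PG$ is a connected group, this applies to each irreducible summand of $u$. The fundamental representations of $O_n^+$ and $U_n^+$ are of Lie type as well, with $H=SO_3$, see \cite{ba1}.

\begin{definition}
A weight datum consists of a simple graph $\X$, a connected Dynkin diagram of finite type for each vertex $w$, and a group $U$ acting compatibly on $\X$ and on the disjoint union of the diagrams. We set
$$\Lambda=P_\X\rtimes U,$$
where $P_\X$ is the free product of the weight lattices $P_w$, divided by the relations $[P_w,P_{w'}]=1$ for $w,w'$ joined by an edge. The projection $\Lambda\to U$ is called the degree.
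\end{definition}

A sequence of vertices $w_1,\ldots,w_l$ is reduced if there are no $i<j$ such that $w_i=w_j$ and all the intermediate terms are joined to $w_i$. By Green's normal form theorem \cite{gre}, each $\gamma\in\Lambda$ can be written
$$\gamma=\lambda_1\ldots\lambda_l\,g,\qquad 0\neq\lambda_i\in P_{w_i},\quad g\in U,$$
with $(w_i)$ reduced, and this is unique up to exchanging consecutive terms whose vertices are joined. We call $\gamma$ dominant if all the $\lambda_i$ are dominant, and we then put
$$\ch\gamma=\ch\lambda_1\ldots\ch\lambda_l\,g\in\Z[\Lambda].$$
Pairing with the sum of the positive coroots on each $P_w$ defines a group morphism $\hgt:\Lambda\to\Z$, trivial on $U$, called the height.

\begin{lemma}
For $\gamma$ dominant, $\gamma$ appears once in $\ch\gamma$ and all the other terms have smaller height. In particular the elements $\ch\gamma$ are linearly independent.
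\end{lemma}

\begin{proof}
The first assertion holds for each $\ch\lambda_i$, and the height is additive. For the second one, consider an element $\gamma$ of maximal height in a linear relation.
\end{proof}

A product $\ch\gamma\cdot\ch\gamma'$ is computed by exchanging commuting factors, and by multiplying consecutive characters at the same vertex according to the classical rules. So the following theorem, which is our main result, describes the fusion rules too.

\begin{theorem}
Let $G$ be a compact quantum group generated by representations of Lie type. There exist a weight datum, a subgroup $\Gamma\subset\Lambda$ and an injective morphism of involutive rings
$$\Phi:R(G)\to\Z[\Gamma]$$
which maps the classes of irreducible representations bijectively onto the elements $\ch\gamma$, with $\gamma\in\Gamma$ dominant.
\end{theorem}

We call weights of $x$ the elements appearing in $\Phi(x)$. Thus each irreducible representation has a highest weight and is determined by it, and the highest weights are exactly the dominant elements of $\Gamma$. The connectedness assumption cannot be weakened:

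\begin{proposition}
Assume that $G$ satisfies the conclusion of Theorem~1.4. If the projective version of an irreducible representation $u$ is a group, then this group is connected.
\end{proposition}

\begin{proof}
Let $x$ be an irreducible representation of its group of components, with highest weight $\gamma$. Each $\gamma^k$ is the highest weight of a summand of $x^{\otimes k}$. These summands belong to a finite set, so $\hgt\gamma=0$, and $\gamma\in U$ because $\gamma$ is dominant. All the weights of $u\otimes\bar u$ have trivial degree, so $\gamma=1$ and $x$ is trivial.
\end{proof}

The group $\Gamma$ cannot in general be replaced by a diagonal group, as was done in \cite{bv2}. Consider indeed $C(SO_3)\rtimes F_2$, where $F_2\subset SO_3$ is dense and acts by conjugation. Theorem~1.4 applies to it. In a cocommutative quotient, the image of $C(SO_3)$ corresponds to a closed abelian subgroup normalized by $F_2$, hence to the trivial subgroup. So no such quotient separates the characters, and we will have to construct $\Gamma$ from the tensor category.

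\section{Flats and arrows}

We enlarge $\Rep G$ to the unitary $2$-category $\B$ whose objects $I,J,\ldots$ are the connected Q-systems of $\Rep G$, and where $\B(I,J)$ is the category of $I$-$J$-bimodules. We have $\Rep G=\B(o,o)$, where $o$ is the trivial Q-system. We write $x:I\to J$ for $x\in\B(I,J)$, and $xy:I\to K$ for the product with $y:J\to K$. There are conjugates, Frobenius reciprocity holds, and the intrinsic dimension $d$ is additive and multiplicative. We need two standard facts, see \cite{bklr}, \cite{chjp}.

\begin{enumerate}
\item[(Q1)] The connected Q-systems of $\B(I,I)$ are the $x\bar x$ with $x:I\to J$ irreducible. The Q-system determines $x$ up to right multiplication by an invertible bimodule. The categories $\B(I,J)$, $\B(J,J)$ are those of right modules and of bimodules over $x\bar x$ in $\B(I,I)$.
\item[(Q2)] A unital involutive subalgebra of $x\bar x$ is, after normalization, a Q-system $k\bar k$, and then $x\simeq kx'$ for some $x'$. This is the intermediate subfactor construction.
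\end{enumerate}

Our subcategories will be full and closed under isomorphisms, sums, subobjects, products and conjugates.

\begin{definition}
A flat at $I$ is a subcategory $\F\subset\B(I,I)$ equivalent to some $\Rep H_q$. It is an atom if $H$ is simple. An $\F$-arrow is an irreducible $k:I\to J$ such that $k\bar k\in\F$. Its coset is the set of irreducible summands of the products $fk$, with $f\in\F$.
\end{definition}

The subcategories of a flat are the products of some of its simple factors. In particular two distinct atoms at $I$ intersect trivially. In an atom the powers of any nontrivial irreducible object contain all the irreducible objects, and the dimensions are unbounded. Everything in Sections~2--6 remains valid if we allow only flats with $q=1$, provided that the generators of $G$ are arrows for such flats.

\begin{proposition}
Let $\F\simeq\Rep H_q$ be a flat at $I$, and $k:I\to J$ an $\F$-arrow.
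\begin{enumerate}
\item We have $k\bar k\simeq V_\lambda\bar V_\lambda$ as Q-systems for a unique $\lambda=\lambda(k)\in P_{++}$, called the weight of $k$. Every dominant weight occurs. The coset of $k$ consists of one $\F$-arrow $k_\nu$ of weight $\nu$ for each dominant $\nu\in\lambda+Q$.
\item The products $\bar kfk$, $f\in\F$, generate a flat $\F^k$ at $J$, whose Dynkin diagram is identified with that of $\F$. These data depend only on the coset. The conjugate $\bar k$ is an $\F^k$-arrow, with the weight of $\bar V_\lambda$.
\item If $k'$ is an $\F^k$-arrow of weight $\lambda'$, then $kk'$ decomposes as $V_\lambda\otimes V_{\lambda'}$ does, into $\F$-arrows belonging to a single coset. The identification of diagrams for this coset is the composite of those for $k$ and $k'$.
\item If $\F=\F_1\boxtimes\F_2$, then $k\simeq k_1k_2$, where the weights of $k_1$, $k_2$ are the two components of $\lambda$.
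\end{enumerate}
The diagrams, weights and identifications do not depend on the equivalence $\F\simeq\Rep H_q$.
\end{proposition}

\begin{proof}
The dual of $S_q$ is torsion-free, by \cite{gof}, and \cite{adc} for products. This means that each connected Q-system in $\Rep S_q$ is some $V_\lambda\bar V_\lambda$. At $q=1$ it is just the fact that the projective representations of $S$ lift. Since $\Rep S_q$ has no nontrivial invertible object, $\lambda$ is unique.

The right $V_\lambda\bar V_\lambda$-modules in $\Rep H_q$ are the $X\bar V_\lambda$, where $X$ has weights in $\lambda+Q$, and the bimodules are the $V_\lambda X\bar V_\lambda$ with $X\in\Rep H_q$. By (Q1), the $2$-category generated by $\F$ and $k$ is therefore modelled on $\Rep S_q$, with $k$ corresponding to $V_\lambda$. This gives (1) and (2). Adding $k'$ in the same way gives (3). For (4), choose successively arrows having the two required weights. Their product is irreducible of weight $\lambda$, so it differs from $k$ by an invertible, which we absorb into $k_2$.

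Consider now a second equivalence. By McMullen's theorem \cite{mcm}, any isomorphism between the representation semirings of two connected compact groups comes from a group isomorphism. So there is a unique identification of the two diagrams for which the irreducible objects of $\F$ have the same labels. Let $\mu\mapsto\mu'$ be the change of weights along a given coset. The map $\ch\mu\mapsto\ch\mu'$ is $R(H)$-linear. Applying it to
$$(\ch\lambda\,\overline{\ch\lambda})\ch\mu=(\ch\mu\,\overline{\ch\lambda})\ch\lambda$$
gives $\ch\lambda\,\ch\mu'=\ch\mu\,\ch\lambda'$, so $\nu=\mu'-\mu$ is constant. Computing the class of $k_\mu\bar k_\mu$ in $R(H)$ in the two ways shows that $V_\mu$ and $V_{\mu+\nu}$ have the same classical dimension. Weyl's dimension polynomial is thus invariant under translation by $\nu$, and its linear factors show that $\nu=0$. Finally, the identification in (2) is intrinsic, because it sends $f\in\F$ to the unique $f'\in\F^k$ such that $fk\simeq kf'$.
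\end{proof}

We write $(kk')_\nu$ for the arrow of weight $\nu$ in the coset appearing in (3). The arrows of weight $0$ are the invertibles, and all the others have dimension at least $2$. For an atom $\A\subset\F$ we denote by $\A^k$ the corresponding atom of $\F^k$.

\begin{definition}
An irreducible $x:I\to K$ is $\F$-free if $x\bar x$ contains no nontrivial irreducible object of $\F$.
\end{definition}

\begin{lemma}
If $k$ is an $\F$-arrow and $x'$ is $\F^k$-free, then $kx'$ is irreducible. Every irreducible $x:I\to K$ is of this form, and the pair $(k,x')$ is unique up to replacing it by $(kz,z^{-1}x')$ with $z$ invertible.
\end{lemma}

\begin{proof}
The first assertion follows from $\End(kx')\simeq\Hom(\bar kk,x'\bar x')$. For any factorization $x\simeq kx'$ with $k$ an $\F$-arrow, and any $f\in\F$, we have
$$\Hom(f,x\bar x)\simeq\Hom(\bar kfk,x'\bar x'),\qquad \Hom(f,k\bar k)\simeq\Hom(\bar kfk,1).$$
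So $x'$ is $\F^k$-free iff $k\bar k$ is the largest subobject of $x\bar x$ belonging to $\F$. This subobject is a unital involutive subalgebra. Hence (Q2) gives the existence, and (Q1) the uniqueness of $k$. If $kx'\simeq kx''$ with $x'$, $x''$ both free, then $x''$ is contained in, hence isomorphic to, $fx'$ for some irreducible $f\in\F^k$. Since $x''$ is free, $f$ is trivial.
\end{proof}

We call $k$ the $\F$-head and $x'$ the $\F$-tail of $x$. For an atom $\A\subset\F$, the object $x$ is $\A$-free iff the weight of its $\F$-head has zero component along $\A$. If $k$ is an $\F$-arrow and $kt$ is irreducible, the $\F$-head of $kt$ is the product of $k$ with the $\F^k$-head of $t$. In this situation we have therefore:
\begin{equation}\label{eq:free}
\text{if $\lambda(k)$ vanishes along $\A$, then $kt$ is $\A$-free iff $t$ is $\A^k$-free.}
\end{equation}

\section{Commutation}

Two distinct atoms $\A$, $\A'$ at $I$ are said to commute if $fh\simeq hf$ for all $f\in\A$, $h\in\A'$. In this section we show that a single coincidence forces commutation, and that commuting atoms generate a flat. We use two remarks.

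First, if $\A$ and a flat $\F$ intersect trivially, then for $f,f'\in\A$ and $h,h'\in\F$ Frobenius reciprocity gives
\begin{equation}\label{eq:prod}
\Hom(fh,f'h')=\Hom(f,f')\otimes\Hom(h,h'),
\end{equation}
and similarly with the factors in the other order.

Second, call grading of a flat a map $s$ from its irreducible objects to a group, such that $s(h'')=s(h)s(h')$ whenever $h''\subset hh'$. Every grading of a flat is trivial. Indeed, it is trivial on the summands of the objects $h\bar h$, and these generate the flat because $H$ is adjoint.

\begin{lemma}
Let $\A\neq\A'$ be atoms at $I$, and let $e\in\A$, $g\in\A'$ be irreducible, with $g$ nontrivial. If $ge$ is not $\A$-free, then $\A$ and $\A'$ commute.
\end{lemma}

\begin{proof}
Let $f\in\A$ be a nontrivial irreducible summand of $ge\bar e\bar g$. Then $\Hom(fg,ge')\neq0$ for some irreducible $e'\subset e\bar e$. Both objects being irreducible, we have $fg\simeq ge'$, hence $f^mg\simeq ge'^m$ for all $m$. Thus for each irreducible $a\in\A$ there is a unique irreducible $\sigma(a)\in\A$ with $ag\simeq g\sigma(a)$.

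If $h\subset g^m$ is irreducible, then $ah$ is a summand of $g^m\sigma^m(a)$, so
$$ah\simeq\tau_a(h)\,\sigma^m(a)$$
for some irreducible $\tau_a(h)\in\A'$. By \eqref{eq:prod}, both factors on the right depend only on $a$ and $h$. Taking $h=1$ shows that $\sigma$ has finite order. Now $h\mapsto\sigma^m$ is a grading of $\A'$, so $\sigma$ is the identity. From $aa'h\simeq\tau_a\tau_{a'}(h)aa'$ we get $\tau_{a''}=\tau_a\tau_{a'}$ for $a''\subset aa'$. Since $\tau_1$ is the identity, $\tau$ is a grading of $\A$ by permutations, hence is trivial.
\end{proof}

\begin{lemma}
Pairwise commuting atoms $\A_1,\ldots,\A_r$ at $I$ generate a flat, equivalent to $\A_1\boxtimes\ldots\boxtimes\A_r$.
\end{lemma}

\begin{proof}
By induction it is enough to consider an atom $\A$ and a flat $\F$ all of whose atoms commute with $\A$. For irreducible $f\in\A$, $h\in\F$ choose a unitary $c_h(f):fh\to hf$, and extend $c_h$ naturally to all $f\in\A$. By \eqref{eq:prod} there are unique natural unitaries $J_h(f,f')\in\End(ff')$ such that
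$$(c_h(f)\otimes1)(1\otimes c_h(f'))=(1\otimes J_h(f,f'))\,c_h(ff').$$
The natural unitary automorphisms of the product of $\A$ form a group. Those which act on the $f''$-isotypic part of $ff'$ by $s(f)s(f')/s(f'')$, for some scalar function $s$, form a central subgroup. We call them coboundaries.

Let $h''\subset hh'$ be irreducible, with multiplicity space $M$. For $f$ irreducible, the unitary $(1\otimes c_{h'}(f))(c_h(f)\otimes1):fhh'\to hh'f$ acts on the $h''$-isotypic part as $\pi(f)\otimes c_{h''}(f)$, with $\pi(f)\in U(M)$. Moving $ff'$ across $hh'$ in the two possible ways, we get on the $f''$-isotypic part of $ff'$:
$$\pi(f)\pi(f')\otimes J_{h''}=\pi(f'')\otimes J_{h'}J_h.$$
Hence $\pi$ induces a grading of $\A$ by $PU(M)$, so $\pi$ is scalar. The same formula shows then that $J_{h''}=J_{h'}J_h$ modulo coboundaries. So $h\mapsto J_h^{-1}$ induces a grading of $\F$, and each $J_h$ is a coboundary.

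Rescale the $c_h(f)$ so that $J_h=1$. Now $\pi$ itself is a grading, so $\pi=1$. Thus $c$ extends to a unitary family which is natural and multiplicative in both variables. It makes $f\boxtimes h\mapsto fh$ a unitary tensor functor, which is fully faithful by \eqref{eq:prod}.
\end{proof}

\section{Factorization}

A letter is a non invertible arrow of an atom. A word of length $l\geq1$ is a product of $l$ composable letters, and a word of length $0$ is an invertible. The conjugate of a letter, and its product with an invertible on either side, are letters. By Proposition~2.2~(4), every arrow of a flat is a word.

The next result is the main step. It says that long words satisfy no unexpected relations.

\begin{proposition}
Let $x=x_1\ldots x_l$ be an irreducible word, and let $\A$ be an atom such that $x$ is not $\A$-free.
\begin{enumerate}
\item $\A$ is equal to the atom $\A_1$ of $x_1$, or commutes with it.
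\item The $\A$-tail of $x$ is a word of length less than $l$.
\item Any other atom for which $x$ is not free commutes with $\A$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $l$. The case $l=1$ is clear, since then $x\bar x\in\A_1$. Assume $l\geq2$.

(1) Suppose that $\A\neq\A_1$ and that they do not commute. Since $x$ is free for neither of them, (3) shows that it is not a word of smaller length. Put $y=x_1\ldots x_{l-1}$, and let $\A_l$ be the atom of $x_l$. By induction $y$ is $\A$-free. Moreover $\bar y$ is $\A_l$-free. Otherwise (2) would give $y\simeq y'k$, with $y'$ of length at most $l-2$ and $\bar k$ an $\A_l$-arrow, and $x\simeq y'(kx_l)$ would be a word of smaller length.

Let $e\in\A$ be a nontrivial irreducible summand of $x\bar x=yx_l\bar x_l\bar y$. Then $\Hom(ey,ye')\neq0$ for some irreducible $e'\in\A_l$. Both objects are irreducible by Lemma~2.4, so $ey\simeq ye'$. Taking powers of $e$, we find for each irreducible $f\in\A$ an irreducible $f'\in\A_l$ with $fy\simeq yf'$. Write as well $\bar fy\simeq yf''$. From $y\subset\bar ffy\simeq yf''f'$ we get $f''\simeq\overline{f'}$, so $\bar yf\simeq f'\bar y$. Therefore
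$$f\,y\bar y\simeq yf'\bar y\simeq y\bar y\,f.$$

Now fix a nontrivial irreducible $g\subset x_1\bar x_1\subset y\bar y$. We have $fg\subset y\bar yf$, so $\Hom(fg\bar f,y\bar y)\neq0$. By Lemma~3.1 the object $g\bar f$ is $\A$-free, hence $fg\bar f$ is irreducible. Thus $d(f)^2d(g)\leq d(y)^2$ for every irreducible $f\in\A$. This is absurd, because the dimensions in $\A$ are unbounded.

(2) Write $x=x_1t$. If $\A=\A_1$, the $\A$-tail of $x$ is the $\A^{x_1}$-tail of $t$. This is either $t$ or, by induction, a shorter word.

Otherwise $\A$ and $\A_1$ generate a flat, by (1) and Lemma~3.2. By \eqref{eq:free}, $t$ is not $\A^{x_1}$-free. By induction $t\simeq at'$, where $a$ is a letter of $\A^{x_1}$ and the tail $t'$ has length at most $l-2$. By Proposition~2.2 we have $x_1a\simeq\tilde a\tilde x_1$, where $\tilde a$ is a letter of $\A$ and $\tilde x_1$ has the weight of $x_1$. By \eqref{eq:free} again, $\tilde x_1t'$ is $\A^{\tilde a}$-free. So it is the $\A$-tail of $x$, and its length is at most $l-1$.

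(3) By (2) we can write $x$ as a word of length at most $l$ beginning with a letter of $\A$, and then (1) applies.
\end{proof}

\begin{corollary}
The irreducible summands of a word are words. In particular, if $G$ is generated by representations of Lie type, all its irreducible representations are words.
\end{corollary}

\begin{proof}
It is enough to decompose $ax$, where $a$ is a letter of an atom $\A$ and $x$ is an irreducible word. Let $k$, $x'$ be the $\A^a$-head and tail of $x$. Then $x'$ is a word, and by Lemma~2.4 the irreducible summands of $ax$ are among the words $(ak)_\nu x'$. The last assertion follows, since a representation of Lie type is an arrow of a flat at $o$.
\end{proof}

\section{Walls}

We construct here the weight datum. We must decide when two atoms, based at different objects of $\B$, give the same vertex of $\X$, without creating unwanted identifications. As in van der Waerden's proof of the normal form theorem for free products, we do this by acting on the set of normal forms. We first need a way of coding dominant weights.

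\begin{lemma}
For each connected Dynkin diagram there is a bijection $j:P_{++}\to(P/Q)\times Q$, commuting with the diagram automorphisms, whose first component is the class modulo $Q$, and such that $j(0)=(0,0)$.
\end{lemma}

\begin{proof}
Let $\chi\in P/Q$, and let $O$ be its stabilizer in the group of diagram automorphisms. It is enough to show that the countable $O$-sets $P_{++}\cap\chi$ and $Q$ are isomorphic. The unique minuscule or zero weight $\omega\in\chi$ is fixed by $O$, and so is the sum $2\rho$ of the positive roots. Subtracting $\omega$ embeds $P_{++}\cap\chi$ into $Q$. Conversely, adding $\omega+2N\rho$ embeds any given orbit of $Q$ into $P_{++}\cap\chi$, for all large $N$. So the same types of orbits occur in both sets, each of them infinitely often. For $\chi=0$ we can match the two fixed points $0$.
\end{proof}

We fix these bijections, and use them componentwise for arbitrary flats. From now on we consider only the objects of $\B$ which are connected to $o$ by a word. Let $W(I)$ be the set of classes of irreducible words with source $I$ and arbitrary target.

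Given an $\F$-arrow $k:I\to J$ and an element $\alpha$ of the root lattice of $\F$, we define a map $[k,\alpha]:W(J)\to W(I)$ as follows. If $x$ has $\F^k$-head $k'$ and tail $x'$, then
$$[k,\alpha](x)=(kk')_\nu\,x',\qquad\text{where}\quad j(\nu)=j(\lambda(k'))+(\lambda(k)+Q,\alpha).$$
This does not depend on the choice of $(k',x')$, and depends on $k$ only through its coset. The right side is already factored into head and tail, so Proposition~2.2~(3) gives
\begin{equation}\label{eq:action}
[1,0]=\mathrm{id},\qquad [k,\alpha][k',\alpha']=[k'',\alpha+\alpha']\quad\text{for }k''\subset kk'.
\end{equation}
In particular these maps are bijective. They do not change if we enlarge $\F$ to a flat $\F\boxtimes\F_2$. Indeed, the larger head factors by Proposition~2.2~(4) as the smaller head times an arrow of the second factor, and the weight of the latter is left unchanged.

Put $[k]=[k,0]$ and $t_\alpha=[1,\alpha]$. For $z$ invertible we have $[z](x)=zx$. The composites of the maps $[k]$ form a groupoid $\U$, where $\U(I,J)$ consists of bijections $W(J)\to W(I)$. We set
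$$U=\U(o,o).$$

\begin{definition}
For $g\in\U(o,I)$ and an atom $\A$ at $I$, the wall $w(g,\A)$ is the set of permutations $gt_\alpha g^{-1}$ of $W(o)$, where $\alpha$ runs over the simple roots of $\A$, endowed with its structure of Dynkin diagram. The graph $\X$ has the walls as vertices, two distinct walls being joined when they commute elementwise.
\end{definition}

This makes sense because $t_\alpha(1)$ is the irreducible object of $\A$ with weight $j^{-1}(0,\alpha)$, so the $t_\alpha$ are distinct. The group $U$ acts by conjugation on the walls and on their diagrams, and we obtain a weight datum.

\begin{lemma}
The walls have the following properties.
\begin{enumerate}
\item If $k$ is an $\F$-arrow and $\A\subset\F$, then $w(g[k],\A^k)=w(g,\A)$, compatibly with the identification of diagrams.
\item For atoms $\A$, $\A'$ at $I$, the walls $w(g,\A)$, $w(g,\A')$ are equal iff $\A=\A'$, and are joined iff $\A$, $\A'$ commute.
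\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq:action} we have $[k]t_\alpha=[k,\alpha]=t_\alpha[k]$.

(2) Assume $\A\neq\A'$, and let $\alpha$, $\alpha'$ be simple roots of these atoms. Then $e=t_\alpha(1)\in\A$ and $e'=t_{\alpha'}(1)\in\A'$ are nontrivial, so $t_\alpha\neq t_{\alpha'}$. If the atoms commute they lie in a flat, and $t_\alpha$, $t_{\alpha'}$ commute by \eqref{eq:action}. Conversely, if $t_\alpha$, $t_{\alpha'}$ commute, evaluating their product at $1$ gives $ee'\simeq e'e$. So $e'e$ is not $\A$-free, and Lemma~3.1 applies.
\end{proof}

\section{Highest weights}

We can now define the character map. Choose $g_I\in\U(o,I)$ for each $I$, with $g_o=1$. We view the weight lattice of a flat $\F$ at $I$ inside $P_\X$, by means of the pairwise joined walls $w(g_I,\A)$ with $\A\subset\F$. For an $\F$-arrow $k:I\to J$ we put
$$\Phi(k)=\ch\lambda(k)\cdot\big(g_I[k]g_J^{-1}\big)\in\Z[\Lambda].$$
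This does not depend on $\F$. Extend $\Phi$ additively. By Proposition~2.2, formula \eqref{eq:action} and Lemma~5.3~(1), for any $\F^k$-arrow $k'$ we have
\begin{equation}\label{eq:local}
\Phi(kk')=\Phi(k)\Phi(k'),\qquad\Phi(\bar k)=\Phi(k)^*.
\end{equation}

\begin{proposition}
$\Phi$ extends to the sums of irreducible words, as an additive, multiplicative and involutive map.
\end{proposition}

\begin{proof}
Let $x$ be a non invertible irreducible word. The atoms for which $x$ is not free are finite in number, and commute by Proposition~4.1~(3). So they generate a nontrivial flat $\F(x)$. Let $k_0$, $x_0$ be the corresponding head and tail. We have $d(x_0)\leq d(x)/2$, and we define inductively
$$\Phi(x)=\Phi(k_0)\Phi(x_0).$$
The same induction gives $\Phi(zx)=\Phi(z)\Phi(x)$ for $z$ invertible, so the choice of $(k_0,x_0)$ does not matter.

We claim that $\Phi(x)=\Phi(k)\Phi(x')$ for the head and tail relative to any flat $\F$. We can assume that $k$ is not invertible, and discard the atoms of $\F$ for which $x$ is free. Then $\F(x)=\F\boxtimes\F_2$. By Proposition~2.2~(4) and Lemma~2.4 we can write $k_0\simeq kk_2$ and $x'\simeq k_2x_0$, where $k_2$ is the $\F_2^k$-head of $x'$. By induction $\Phi(x')=\Phi(k_2)\Phi(x_0)$, and the claim follows from \eqref{eq:local}.

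Now let $a$ be an $\F$-arrow, and let $k$, $x'$ be the $\F^a$-head and tail of $x$. Decomposing $ak$ into arrows and applying the claim to each summand of $ax$, we get
$$\Phi(ax)=\Phi(ak)\Phi(x')=\Phi(a)\Phi(k)\Phi(x')=\Phi(a)\Phi(x).$$
Since words are products of arrows, $\Phi$ is multiplicative, and it is involutive by \eqref{eq:local}.
\end{proof}

Consider a word $x_1\ldots x_l$ with source $I$, not necessarily irreducible, whose letters have atoms $\A_i$. Moving the elements of $U$ to the right, we obtain
\begin{equation}\label{eq:word}
\Phi(x_1\ldots x_l)=\ch\lambda_1\ldots\ch\lambda_l\,g,
\end{equation}
where $g\in U$, and $\lambda_i\neq0$ is the weight of $x_i$, placed on the wall
$$w_i=w(g_I[x_1]\ldots[x_{i-1}],\A_i)=w(g_I[x_1]\ldots[x_i],\A_i^{x_i}).$$

\begin{lemma}
If the sequence $(w_i)$ is not reduced, the word is isomorphic to a word of length $l$ in which $\A_i^{x_i}=\A_{i+1}$ for some $i$. The new expression \eqref{eq:word} is obtained from the old one by exchanging factors on joined walls.
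\end{lemma}

\begin{proof}
If $w_i$, $w_{i+1}$ are joined, then $\A_i^{x_i}$ and $\A_{i+1}$ commute, by Lemma~5.3~(2). So $x_ix_{i+1}$ is an arrow of a flat with two atoms, and we can factor it in the other order. This exchanges the two walls, together with their weights. After finitely many such steps two consecutive walls are equal, and we apply Lemma~5.3~(2) again.
\end{proof}

\begin{proof}[Proof of Theorem~1.4]
By Corollary~4.2 and Proposition~6.1, $\Phi$ restricts to a morphism of involutive rings $R(G)\to\Z[\Lambda]$. Let $\Gamma$ be the set of all weights of all representations of $G$. It is a subgroup of $\Lambda$.

Let $x$ be irreducible, and write it as a word of minimal length. Its sequence of walls is reduced, since otherwise Lemma~6.2 would allow us to merge two letters into a single arrow. So $\gamma=\lambda_1\ldots\lambda_lg$ is dominant, and $\Phi(x)=\ch\gamma$ by \eqref{eq:word}.

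Assume that $\Phi(x)=\Phi(y)$, with $x$, $y$ irreducible. Then $\Phi(\bar xy)=\Phi(\bar xx)$. By Lemma~1.3, some irreducible summand $z$ of $\bar xy$ satisfies $\Phi(z)=1$. It has length $0$, so it is invertible, and $[z]$ is the identity. Thus $z=[z](1)=1$ and $x\simeq y$. By Lemma~1.3 again, $\Phi$ is injective.

It remains to show that each dominant $\gamma\in\Gamma$ is a highest weight. By the definition of $\Gamma$ there is a word $x_1\ldots x_l:o\to o$ such that, with the notation of \eqref{eq:word},
$$\gamma=\mu_1\ldots\mu_l\,g,\qquad \mu_i\in\lambda_i+Q_{w_i}.$$
Choose such an expression with $l$ minimal, the word not being required to be irreducible. We are free to replace each $x_i$ by another element of its coset. No $\mu_i$ is zero, since otherwise the coset of $x_i$ would contain an invertible and we could shorten the word. The sequence $(w_i)$ is reduced, since otherwise we could apply Lemma~6.2, replace $x_ix_{i+1}$ by one letter from the coset of its summands, and replace $\mu_i$, $\mu_{i+1}$ by their sum.

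Our expression is thus the normal form of $\gamma$, so the $\mu_i$ are dominant. The representation $x=(x_1)_{\mu_1}\ldots(x_l)_{\mu_l}$ of $G$ satisfies $\Phi(x)=\ch\gamma$, and it is irreducible by Lemma~1.3.
\end{proof}

\section{Amenability and growth}

In this section $G$ is generated by irreducible representations whose projective versions are connected compact groups. We use the weight datum constructed above, with only the flats having $q=1$. Each generator satisfies $d(u)^2=d(u\otimes\bar u)=(\dim u)^2$, so $G$ is of Kac type. Since $d(k)=\dim V_{\lambda(k)}$ for each arrow, the representation with highest weight $\lambda_1\ldots\lambda_lg$ has dimension
$$\dim V_{\lambda_1}\ldots\dim V_{\lambda_l}.$$

\begin{proposition}
The degree map $\Gamma\to U$ is onto, and each wall is in the $U$-orbit of a wall appearing in the character of a generator. Moreover:
\begin{enumerate}
\item If $\X$ is not complete, then $\Gamma$ contains a non abelian free group.
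\item If $\X$ is complete, then all the walls come from atoms of $\Rep G$, and $\Gamma$ contains $\bigoplus_wQ_w$.
\end{enumerate}
\end{proposition}

\begin{proof}
The first assertion holds by the definition of $U$. Let $p:o\to I$ be a word, $\gamma$ a term of $\Phi(p)$, and $\A$ an atom at $I$, with wall $w=w(g_I,\A)$. The representations $pe\bar p$ with $e\in\A$ show that $\gamma Q_w\gamma^{-1}\subset\Gamma$. Now kill the lattices of the walls in the orbits of the walls of the generators. In this quotient of $\Lambda$ the image of $\Gamma$ lies in $U$, so $Q_w$ must have been killed. Since each wall is a translate of some $w(g_I,\A)$, this gives the second assertion.

If two distinct atoms at some $I$ do not commute, then $\Gamma$ contains a conjugate of the free product of their root lattices, and $\X$ is not complete. Otherwise each atom can be transported along each letter, by Lemma~3.2. By Lemma~5.3 every wall is then of the form $w(1,\A)$ with $\A$ an atom at $o$, and $\X$ is complete.
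\end{proof}

For a matrix quantum group $(G,u)$, let $b_k$ be the sum of the numbers $(\dim x)^2$ over the irreducible representations of length at most $k$, that is, contained in $(1\oplus u\oplus\bar u)^{\otimes k}$. As in \cite{bv1}, \cite{bv2}, the growth is polynomial with exponent $D$ if $b_k/k^D$ stays between two positive constants. This does not depend on $u$. Subexponential growth implies coamenability, see \cite{bv1}, \cite{dpr}.

\begin{theorem}
The weight group has the following properties.
\begin{enumerate}
\item $G$ is coamenable iff $\Gamma$ is amenable, iff $\X$ is complete and $U$ is amenable.
\item If $G$ is a matrix quantum group, $(b_k)$ is polynomially bounded iff $\Gamma$ is virtually nilpotent. In this case $\X$ is finite and complete, and the growth is polynomial with exponent
$$D(\Gamma)+|R|=D(U)+\dim S.$$
Here $D(\cdot)$ is the growth exponent of a discrete group, $S$ is the product of the simply connected groups $S_w$ associated with the walls, and $R$ is its root system.
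\end{enumerate}
\end{theorem}

\begin{proof}
(1) By \cite{ba2}, $G$ is coamenable iff for each self-conjugate $x$ the multiplicity $m_k$ of $1$ in $x^{\otimes2k}$ satisfies $m_k^{1/2k}\to\dim x$. Now $m_k$ is at most the coefficient of $1$ in $\Phi(x)^{2k}$. So if $G$ is coamenable, the symmetric probability measure $\Phi(x)/\dim x$ has spectral radius $1$. By Kesten's theorem its support generates an amenable group, and these groups exhaust $\Gamma$.

If $\Gamma$ is amenable, then $\X$ is complete and $U$ is amenable, by Proposition~7.1. Assume finally these two conditions. The group $U$ acts on $\prod_wS_w$ by diagram automorphisms, and $C(\prod_wS_w)\rtimes U$ defines a coamenable quantum group. Its fusion ring is the span of all the $\ch\gamma$, so it contains $R(G)$, with the same irreducible classes and dimensions. The above criterion shows that $G$ is coamenable.

(2) Assume first that $\X$ is finite and complete, and let $\beta_k$ be the growth sequence of $U$ with respect to the degrees of the summands of $u\oplus\bar u$. A representation of length at most $k$ has highest weight $\lambda g$, with $|\lambda|=O(k)$ and $g$ in the ball of radius $k$. By Weyl's dimension formula we get $b_k=O(k^{\dim S}\beta_k)$.

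Conversely, for each $g$ in this ball choose a representation of length at most $k$ with highest weight of the form $\lambda_gg$. The monoid $Q\cap P_{++}$ is finitely generated and lies in $\Gamma$. So for $\alpha$ in this monoid with $|\alpha|\leq k$, the element $(\alpha+\lambda_g)g$ is the highest weight of a representation of length $O(k)$, whose dimension is at least $\dim V_\alpha$. Hence
$$b_{Ck}\geq c\,k^{\dim S}\beta_k$$
for some constants $c,C>0$. Moreover $\Gamma$ has finite index in $P\rtimes U$, and $U$ acts on $P$ through a finite group. So $\Gamma$ is virtually nilpotent iff $U$ is, and then $D(\Gamma)=D(U)+\operatorname{rank}S$. The statement follows in this case from the theorems of Gromov \cite{gro} and Bass \cite{bas}: a finitely generated group has polynomially bounded growth iff it is virtually nilpotent, and it then has an integer growth exponent.

It remains to see that each of the two conditions forces $\X$ to be finite and complete. Completeness follows from (1). If $\Gamma$ is virtually nilpotent, then it is polycyclic-by-finite, being finitely generated, so $\bigoplus_wQ_w$ is finitely generated. On the other hand, any finite set of walls gives a flat in $\Rep G$, whose growth exponent is the sum of the numbers $\dim S_w$. So a polynomial bound on $b_k$ bounds the number of walls.
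\end{proof}

For a single generator the situation is as follows.

\begin{theorem}
Let $(G,u)$ be a compact matrix quantum group, with $u$ irreducible and $PG$ a connected group. Then $U$ is cyclic, and exactly one of the following holds.
\begin{enumerate}
\item $\X$ is finite and complete. The growth is polynomial, with exponent $\dim S$ if $U$ is finite, and $\dim S+1$ otherwise.
\item $\X$ is infinite and complete. Then $G$ is coamenable and has exponential growth.
\item $\X$ is not complete. Then $G$ is not coamenable and has exponential growth.
\end{enumerate}
If $PG=H$ is simple, then $\X$ is a circulant graph on $\Z$ or on some $\Z_m$, and all its vertices have the type of $H$. The exponents which occur in (1) are then exactly $m\dim H$ and $m\dim H+1$, with $m\geq1$.
\end{theorem}

\begin{proof}
The group $U$ is generated by the degree $z$ of $u$. Assertions (1) and (3), and the coamenability in (2), follow from Theorem~7.2. In case (2) there are finitely many orbits of walls, so some wall $w$ has an infinite orbit. Let $\gamma$ be the highest weight of $u$, and let $\alpha\in Q_w$ be dominant and nonzero. The $2^k$ elements
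$$\alpha^{\varepsilon_1}\gamma\,\alpha^{\varepsilon_2}\gamma\ldots\alpha^{\varepsilon_k}\gamma
=\Big(\sum_i\varepsilon_i\,z^{i-1}\cdot\alpha\Big)\gamma^k,\qquad\varepsilon_i\in\{0,1\},$$
are distinct highest weights of representations of length $O(k)$. So the growth is exponential.

If $H$ is simple, then $U$ is transitive on the walls by Proposition~7.1. This gives the description of $\X$ and the possible exponents. To realize them, let $v$ be a nontrivial irreducible representation of the first factor of $\tilde H^m$, where $\tilde H$ is the universal cover. Consider $u=vz$ in $C(\tilde H^m)\rtimes\Z_m$ or in $C(\tilde H^m)\rtimes\Z$, where the generator $z$ shifts the factors. The quantum group generated by $u$ has projective version $H$. Its fusion ring contains $R(H^m)$ and meets every degree, so the estimates in the proof of Theorem~7.2 give the two exponents.
\end{proof}

Let us finally return to $O_n^*$. Here $u=\bar u$, so $z$ has order $2$ and fixes the wall of $PU_n$, which is therefore the only wall. We get the exponent $n^2-1$. The equality $\Phi(u)=\Phi(u)^*$ shows that $z$ acts on $P$ by $-w_0$, where $w_0$ is the longest element of the Weyl group, and we have
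$$\Gamma=Q\,\sqcup\,(e_1+Q)z.$$
This is the underlying set of the group $L_n$ of \cite{bv2}, with the same dominant elements and the same characters. In $L_n$ the generator acts by $-1$ instead of $-w_0$, which makes no difference on Weyl characters. We recover in this way the classification and the fusion rules obtained there.

Theorem~1.4 describes the fusion rules, and not the associativity constraints. It is natural to ask whether $\Rep G$ always embeds, after twisting by a $3$-cocycle on $U$, into the representation category of the crossed product by $U$ of a graph product in the sense of \cite{cfi}. We leave this question open.

\end{document}
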